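# A short proof of Neretin's boundary restriction theorem for Berezin kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin separated the spectrum of the Berezin representations of $O(p,q)$ by restricting functions to the boundary orbits of the real matrix ball. We give a short, elementary proof that these restriction operators exist. The key estimate follows from the fact that a determinant is affine in each row and column. One argument covers scalar functions, their derivatives and vector-valued functions, in Neretin's full range of parameters. It also improves the target space from $L^1_{\rm loc}$ to $L^2_{\rm loc}$.

## 1. Statement and previous work

Let $p\le q$, and let $B$ be the set of real $p\times q$ matrices of operator norm less than $1$. Its boundary is the union of the $O(p,q)$-orbits
$$M_r=\{z\in\overline B:\ \operatorname{rank}(1-zz^\top)=r\},\qquad 0\le r<p .$$
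Each $M_r$ is a smooth submanifold, and we equip it with its surface measure.

For real matrices $z,u$ of the same size, put
$$\Delta(z,u)=\det(1-zu^\top)=\Delta(u,z).$$
If they have $p$ rows, then
$$0<\Delta(z,u)\le 2^p\qquad\text{whenever }\|z\|\,\|u\|<1, \tag{1}$$
because the eigenvalues of the real matrix $zu^\top$ lie in the open unit disc.

Let $W$ be a finite-dimensional Hilbert space. We consider positive definite kernels on $B$ of the form
$$K(z,u)=P(z,u)\,\Delta(z,u)^{-\alpha}, \tag{2}$$
where $\alpha\in\mathbb R$ and $P$ is a polynomial with values in $\operatorname{End}W$. Let $H$ be the Hilbert space of $W$-valued functions on $B$ with reproducing kernel $K$.

Let $H_0\subset H$ consist of the functions that extend analytically to a neighbourhood of $\overline B$. By (1), it contains every $K(\cdot,u)\xi$ with $u\in B$ and $\xi\in W$. Hence $H_0$ is dense.

**Theorem.** *Let $\partial^\nu$ be a partial derivative of order $k\ge0$, and suppose that*
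$$\alpha+2k<\frac{q-p+2r}{2}.$$
*Then for every $f\in H$ the limit*
$$(Jf)(z)=\lim_{t\uparrow1}\,(\partial^\nu f)(tz)$$
*exists in $L^2_{\rm loc}(M_r;W)$, and $J:H\to L^2_{\rm loc}(M_r;W)$ is continuous. In particular, the restriction map $f\mapsto\partial^\nu f|_{M_r}$ extends continuously from $H_0$ to $H$.*

### Neretin's theorems as special cases

Since $L^2_{\rm loc}$ embeds continuously in $L^1_{\rm loc}$, this contains all three restriction theorems of [N1].

Take $W=\mathbb C$ and $P=1$, with $\alpha\in\{0,1,\dots,p-1\}\cup(p-1,\infty)$. Then $H$ is the Berezin space. The case $k=0$ is Neretin's main theorem [N1, Theorem 3.2], and general $k$ is [N1, Theorem 3.7].

For [N1, Theorem 4.1], let $\rho'$ and $\rho''$ be the representations of $GL_p$ and $GL_q$ with signatures $\lambda'_1\ge\dots\ge\lambda'_p$ and $\lambda''_1\ge\dots\ge\lambda''_q$. The kernel is
$$K(z,u)=\rho'(1-zu^\top)\otimes\rho''\big((1-u^\top z)^{-1}\big).$$
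(The second factor is misprinted in the arXiv text of [N1, §4.1], where its argument has the wrong size. The formula here matches the group action given there.) Both $(\det A)^{-\lambda'_p}\rho'(A)$ and $(\det A)^{\lambda''_1}\rho''(A^{-1})$ are polynomial in $A$, and $\det(1-u^\top z)=\Delta(z,u)$. So $K$ has the form (2) with $\alpha=\lambda''_1-\lambda'_p$, and our hypothesis is exactly Neretin's.

### Previous work

Neretin and Olshanski [NO] constructed the restriction to the compact orbit $M_0$; in the scalar case their range was $\alpha<(q-2p+1)/2$. Neretin [N1] obtained the range above for every orbit, with values in $L^1_{\rm loc}$. His proof has four parts.

1. He constructs maps $SO(n)\to SO(n-1)$ from the Livšic characteristic function. He establishes their composition law, their effect on Haar measure and a factorization of minors, and uses these to evaluate a Hua-type integral.
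2. He realizes points of $M_r$ as corners of matrices in $SO(q+r)$. This gives local integrability of $\Delta(\cdot,u)^{-\alpha}$ for one special $u\in M_r$.
3. He transports this estimate to other $u$, using the action of $O(p,q)$ and the transformation law of the kernel.
4. He applies the theorem of [NO] on boundary values of holomorphic functions.

The integrals in part 1 are developed further in [N2]. Related factorizations of $\det(1-g)$ are obtained from products of random reflections in [BHNY, BNR]. Zhang [Z] constructs discrete components attached to the compact orbit using hypergeometric series in Jack polynomials. I know of no proof for all the orbits other than that of [N1].

### What is new

Lemma 1 below bounds the required integral directly, for all $u$ at once and uniformly up to the boundary. Its short proof replaces parts 1 and 3. Because the bound is uniform, Schur's test replaces part 4 and gives the $L^2$ conclusion. The proof evaluates no integral, and it uses neither the action of $O(p,q)$ nor holomorphic continuation.

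I keep three ideas from [N1]: lifting $M_r$ to orthonormal frames in $\mathbb R^{q+r}$, considering successive minors, and differentiating the kernel to handle derivatives.

Sections 2 and 3 contain the whole proof. Section 4 is not needed for it. There we recover Neretin's integral and show that the range in his main theorem is sharp.

## 2. The determinant estimate

Let $V$ be the manifold of real $p\times n$ matrices $x$ with orthonormal rows $x_1,\dots,x_p$. Let $\sigma$ be the law of the first $p$ rows of a Haar-distributed element of $O(n)$. It is invariant under left multiplication by $O(p)$. Given $x_1,\dots,x_{j-1}$, the row $x_j$ is uniform on the unit sphere $S^{n-j}$ of their orthogonal complement.

**Lemma 1.** *Let $1\le m\le p\le n$, $\beta<(n-m)/2$ and $0\le s<1$. There is a constant $A$ such that*
$$\int_V\Delta(x,u)^{-\beta}\,d\sigma(x)\le A$$
*for every $p\times n$ matrix $u$ with $\|u\|<1$ that has at most $m$ singular values greater than $s$.*

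*Proof.* By (1) we may assume $\beta>0$. Multiplying $x$ and $u$ on the left by the same element of $O(p)$ preserves $\Delta$ and $\sigma$. So we may also assume that the rows $u_j$ of $u$ are orthogonal, and that $|u_j|\le s$ for $j>m$. Put
$$D_j=\det(\delta_{il}-x_i\cdot u_l)_{i,l\le j},\qquad D_0=1 .$$
These minors are positive by (1), and $D_p=\Delta(x,u)$.

Fix the first $j-1$ rows of both matrices, and regard $D_j$ as a function of
$$x_j\in\{x_1,\dots,x_{j-1}\}^\perp,\qquad u_j\in\{u_1,\dots,u_{j-1}\}^\perp .$$
The vector $x_j$ occurs only in the last row of the determinant, and $u_j$ only in the last column. Hence $D_j$ is affine in each of them. It equals $D_{j-1}$ when either is zero. Therefore
$$D_j=D_{j-1}\big(1-b(x_j,u_j)\big)\quad\text{for some bilinear form } b. \tag{3}$$
The norm of a matrix with orthogonal rows is the length of its longest row. So (1) gives $D_j>0$, that is, $b(x_j,u_j)<1$, whenever $|x_j|\le1$ and $|u_j|<1$. By bilinearity,
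$$|b(x_j,u_j)|\le|x_j|\,|u_j|. \tag{4}$$

Now return to the given $u$, and condition on $x_1,\dots,x_{j-1}$. By (3) and (4), in suitable orthonormal coordinates $y\in S^{n-j}$ for $x_j$,
$$D_j/D_{j-1}=1-cy_1,\qquad 0\le c\le|u_j|.$$
For $j>m$ this ratio is at least $1-s$. For $j\le m$ it is at least $(1-y_1)/2=|y-e_1|^2/4$. In the latter case the conditional mean of $(D_j/D_{j-1})^{-\beta}$ is at most
$$A_j=4^\beta\int_{S^{n-j}}|y-e_1|^{-2\beta}\,dy,$$
where $dy$ is the uniform probability measure. This is finite because $2\beta<n-m\le n-j$.

Integrating out $x_p,x_{p-1},\dots,x_1$ in turn proves the lemma, with $A=A_1\cdots A_m(1-s)^{-(p-m)\beta}$. ∎

## 3. Proof of the theorem

Put
$$n=q+r,\qquad m=p-r,\qquad \beta=\alpha+2k.$$
The hypothesis of the theorem is then $\beta<(n-m)/2$.

**Step 1: a measure on $M_r$.** Write $x\in V$ as $(z,w)$, where $w$ consists of the last $r$ columns, and put $\pi(x)=z$. The equation of $V$ is $ww^\top=1-zz^\top$. Hence $\pi^{-1}(M_r)$ is the open set $V'=\{\operatorname{rank}w=r\}$, and $\pi:V'\to M_r$ is surjective. It is proper because $V$ is compact.

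It is also a submersion. For $r=0$ it is the identity. For $r>0$, a smooth local section through $(z_0,w_0)\in V'$ is given by
$$w(z)=Rw_0\,(w_0^\top Rw_0)^{-1/2},\qquad R=1-zz^\top .$$
Indeed, write $R=hh^\top$ with $h$ of size $p\times r$, and put $a=h^\top w_0$. For $z$ near $z_0$, the matrix $a^\top a=w_0^\top Rw_0$ is invertible. So $w(z)=h\,a(a^\top a)^{-1/2}$ is $h$ times an orthogonal matrix, and $w(z)w(z)^\top=R$. Taking $h=w_0$ gives $w(z_0)=w_0$.

By integration along the fibres, $\mu=\pi_*(\sigma|_{V'})$ has a smooth positive density on $M_r$. We may therefore use $\mu$ to define $L^2_{\rm loc}(M_r;W)$.

Fix a compact set $Q\subset M_r$. Every $u\in Q$ has $m$ singular values equal to $1$. By compactness, the others are at most some $s<1$ independent of $u$. Since $\Delta(\pi(x),t^2u)=\Delta(x,(t^2u,0))$, Lemma 1 gives
$$\int_Q\Delta(z,t^2u)^{-\beta}\,d\mu(z)\le A\qquad(u\in Q,\ 0\le t<1). \tag{5}$$

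**Step 2: Schur's test.** For $z\in B$, define $E_z:H\to W$ by $E_zf=\partial^\nu f(z)$. For any smooth reproducing kernel, these operators are bounded, depend continuously on $z$, and satisfy
$$E_zE_u^*=\partial_z^\nu\partial_u^\nu K(z,u).$$
For $k=0$ this is the reproducing property. For $k>0$ one differentiates that property, using the standard fact that a Hilbert-space-valued map $\Phi$ is smooth if $\langle\Phi(z),\Phi(u)\rangle$ is smooth [SC, §4.3]. Here $\Phi(z)=K(\cdot,z)\xi$.

Each differentiation of (2) gives an expression of the same form with $\alpha$ increased by one. Polynomials are bounded on $B\times B$, so
$$\|E_zE_u^*\|\le C\,\Delta(z,u)^{-\beta}\qquad(z,u\in B).$$

For $0\le t<1$, define the bounded operator $T_t:H\to L^2(Q,\mu;W)$ by $(T_tf)(z)=E_{tz}f$. For $\varphi\in L^2(Q,\mu;W)$,
$$
\begin{aligned}
\|T_t^*\varphi\|^2
&=\iint_{Q\times Q}\langle E_{tz}E_{tu}^*\varphi(u),\varphi(z)\rangle\,d\mu(z)\,d\mu(u)\\
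&\le C\iint_{Q\times Q}\Delta(z,t^2u)^{-\beta}\,\frac{|\varphi(z)|^2+|\varphi(u)|^2}{2}\,d\mu(z)\,d\mu(u)\\
&\le CA\,\|\varphi\|^2 .
\end{aligned}
$$
The last step uses (5) and the symmetry of $\Delta(z,t^2u)$ in $z$ and $u$. Thus $\|T_t\|^2\le CA$ for all $t<1$.

For $f$ in the dense subspace $H_0$, the functions $T_tf$ converge uniformly to $\partial^\nu f|_Q$ as $t\uparrow1$. By the uniform bound, $T_tf$ converges in $L^2(Q,\mu;W)$ for every $f\in H$, and the limit has norm at most $\sqrt{CA}\,\|f\|$. Since $Q$ was arbitrary, the theorem follows. ∎

**The separation of spectra.** The representation-theoretic consequence follows as in [N1]. The group $O(p,q)$ acts by fractional linear maps and multipliers that are analytic near $\overline B$. This action preserves $H_0$, commutes with restriction there, and is continuous on $L^2_{\rm loc}(M_r;W)$. So for $k=0$ the operator $J$ is intertwining, and $(\ker J)^\perp$ is a subrepresentation realized in functions on $M_r$.

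## 4. Two complements

When $u$ has orthonormal rows, the bound (4) is attained.

**Lemma 2.** *Let $u_1,\dots,u_j$ and $x_1,\dots,x_{j-1}$ be orthonormal systems in $\mathbb R^n$ with $D_{j-1}\ne0$. Put $E=\{x_1,\dots,x_{j-1}\}^\perp$. Then*
$$D_j=D_{j-1}(1-v\cdot x_j)\qquad(x_j\in E),$$
*where $v\in E$ is a unit vector depending continuously on $x_1,\dots,x_{j-1}$.*

*Proof.* The formula and the continuity of $v$ follow from expansion along the last row, as in (3). By (1) and continuity, $D_{j-1}>0$, and $D_j\ge0$ for $|x_j|=1$. Hence $|v|\le1$. It remains to find a unit vector $x_j\in E$ with $D_j=0$.

Choose $a\in\mathbb R^j\setminus\{0\}$ such that
$$y=\sum_{i\le j}a_iu_i-\sum_{i<j}a_ix_i\in E.$$
This is possible because it imposes only $j-1$ linear conditions. By Pythagoras, $|y|=|a_j|$, so $y=a_jx_j$ for some unit vector $x_j\in E$. Then $\sum_{i\le j}a_ix_i=\sum_{i\le j}a_iu_i$. So $a$ is a left null vector of the matrix defining $D_j$. ∎

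### Neretin's integral

Let $x_1,\dots,x_{n-1}$ be the first rows of a Haar-distributed $g\in SO(n)$, and take $u_j=-e_j$. Then $D_j=\det(1+[g]_j)$, where $[g]_j$ is the upper left $j\times j$ corner of $g$.

By Lemma 2 and induction, the ratios $D_j/D_{j-1}$ for $1\le j<n$ are almost surely positive and independent. The $j$-th ratio is distributed as $1-y_1$ with $y$ uniform on $S^{n-j}$. This is twice a beta variable with both parameters equal to $(n-j)/2$. Hence, if $\lambda_n=0$ and $\operatorname{Re}\lambda_j>-(n-j)/2$ for $j<n$,
$$\int_{SO(n)}\prod_{j=1}^{n-1}\det(1+[g]_j)^{\lambda_j-\lambda_{j+1}}\,dg
=\prod_{j=1}^{n-1}2^{\lambda_j}\,\frac{\Gamma(n-j)\,\Gamma\big(\lambda_j+\frac{n-j}2\big)}{\Gamma\big(\frac{n-j}2\big)\,\Gamma(\lambda_j+n-j)} .$$
This is [N1, Theorem 2.5]. The factors $2^{\lambda_j}$ are missing from the arXiv text of [N1] and appear in [N2].

### Sharpness

The threshold is the one suggested by the Plancherel formula in [N1, Addendum B]. Here is a direct proof that it cannot be improved.

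**Proposition.** *Let $p<q$, and let $K=\Delta^{-\alpha}$ be positive definite with $\alpha\ge(q-p+2r)/2$. Then restriction $H_0\to L^1_{\rm loc}(M_r)$ is not continuous in the norm of $H$.*

*Proof.* Keep $n,m,\pi,\mu$ from Section 3. Choose a compact set $Q\subset M_r$ that has nonempty interior and is invariant under left multiplication by $O(p)$. For $0\le t<1$, put
$$f_t=\int_QK(\cdot,tu)\,d\mu(u)\in H_0,\qquad I(t)=\int_Qf_t\,d\mu .$$
Then $\|f_t\|^2=I(t^2)$.

Suppose that restriction is continuous. Then $I(t)^2\le C\,I(t^2)$ for some constant $C$. Taking maxima over $[0,T]$, for any $T<1$, gives $I\le C$. By Fatou's lemma and Fubini's theorem,
$$\int_Q\Delta(z,u)^{-\alpha}\,d\mu(z)<\infty$$
for some interior point $u$ of $Q$. By invariance, we may assume that the rows of $u$ are orthogonal and that the first $m$ are unit vectors. We regard these rows as vectors in $\mathbb R^n$ by appending zeros.

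Negating the first $m-1$ rows of $u$ gives an interior point $z^0$ of $Q$. Choose $x^0\in\pi^{-1}(z^0)$. Then $D_p^{-\alpha}$ is integrable near $x^0$. Applying (3) and (4) to $tu$ and letting $t\uparrow1$ gives $D_p\le2^rD_m$. So $D_m^{-\alpha}$, as a function on orthonormal $m$-frames, is integrable near
$$(x_1^0,\dots,x_m^0)=(-u_1,\dots,-u_{m-1},u_m).$$

At this frame $D_{m-1}=2^{m-1}$ and $D_m=0$, so the vector $v$ of Lemma 2 equals $u_m$. For all nearby $x_1,\dots,x_{m-1}$, the vector $v$ is close to $u_m$, and
$$D_m=\tfrac12D_{m-1}\,|x_m-v|^2 .$$
But $|x_m-v|^{-2\alpha}$ is not integrable near $v$ on a sphere of dimension $n-m\le2\alpha$. This contradicts Fubini's theorem. ∎
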